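\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\SD{\mathbf{dist}}
\def\mc{\mathbf{maxC}}
\newcommand{\sd}{\mathbin{\triangle}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the swap-distance formula\\
for realizations of a degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two simple graphs with the same degrees can always be turned into each other
by swaps. The least number of swaps needed is half the size of their symmetric
difference, minus the largest number of alternating circuits into which this
difference decomposes. We give a short, self-contained proof of this identity
in the generality in which Erd\H{o}s, Kir\'aly and Mikl\'os proved it: for
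undirected, bipartite and directed degree sequences. The upper bound comes
from looking at a vertex of minimum degree in the symmetric difference. The
lower bound comes from the fact that a connected graph on $j$ vertices has at
least $j-1$ edges.\\
{\bf AMS classification (2020)}: Primary 05C07; Secondary 05C20, 05C45
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em swap} trades two disjoint edges of a graph for two disjoint non-edges
on the same four vertices. The operation goes back to Petersen \cite{pet}, and
it underlies the work of Havel \cite{H55} and Hakimi \cite{H62} on degree
sequences. Swaps connect all realizations of a degree sequence, and Ryser
\cite{R57} showed the same for bipartite degree sequences. For directed graphs
one further move is needed, the reversal of an oriented triangle (see
\cite{RJB,BMH,lamar}).

It is natural to ask how many moves separate two given realizations $G$ and
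$H$. The answer is the identity
\begin{equation}\label{eq:main}
\SD(G,H)=\frac{|E(G)\sd E(H)|}{2}-\mc(G,H),
\end{equation}
where $\mc$ is the largest number of circuits in an alternating circuit
decomposition of the symmetric difference. Erd\H{o}s, Kir\'aly and Mikl\'os
\cite{EKM} proved it for undirected, bipartite and directed degree sequences,
a triangle reversal being counted as two swaps. The bipartite case goes back
to Walkup \cite{walkup} and the undirected case to Will \cite{will}; Bereg and
Ito \cite{BI} gave another proof of the latter.

The difficulty in the upper bound is that an alternating circuit may revisit
its vertices, so the swap which ought to shorten it may create a loop or a
parallel edge. In \cite{EKM} this is overcome by studying the circuits of a
maximum decomposition: a vertex occurs at most twice, its two occurrences are
at odd distance, repetitions do not cross, and so there are non-repeated
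vertices to work with. Berger and M\"uller-Hannemann \cite[Lemma 2.3]{BMH}
proved the inequality which is our Lemma~\ref{lem:upper}. They take an
arbitrary red--blue--red path in the symmetric difference and distinguish four
cases. The hard one, in which a red edge joins the ends of the path, needs an
analysis of the surrounding circuit and four subcases. Erd\H{o}s, Kiss,
Mikl\'os and Soukup \cite[Section 2]{EKMS} split circuits along chords. They
allow moves along longer circuits as well, and they take the lower bound from
\cite{EKM}. That lower bound is an induction along a shortest swap sequence,
which follows, case by case, how the circuits merge under each swap. For
directed graphs both halves of the proof in \cite{EKM} need additional work,
including a study of ``kissing'' cycles.\footnote{Our detailed comparison is
with the arXiv versions of \cite{BMH,EKM,EKMS}. The proofs in
\cite{walkup,will,BI} were not re-examined for this note. As we recall it,
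\cite{BI} works with a shortest circuit of a maximum decomposition and with a
case analysis of the effect of one swap.}

The aim of this note is to prove (\ref{eq:main}) with two observations in
place of these arguments. First, if the path is started at a vertex of {\em
minimum positive red degree}, then it can be chosen so that the hard case does
not arise (Lemma~\ref{lem:exists}). Second, a whole sequence of moves can be
treated at once, by linking two moves when one undoes a change made by the
other. The components of the resulting graph decompose the symmetric
difference, and counting the links gives the lower bound
(Lemma~\ref{lem:lower}). This count uses no induction, no cases and no
minimality of the sequence, and it covers all three kinds of degree sequences.

Both observations adapt classical ideas. The first is the comparison of two
neighborhoods from the Havel--Hakimi argument, carried out in the symmetric
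difference. The second is modeled on the graph associated with a product of
transpositions (see D\'enes \cite{denes}). The surrounding frame is that of
\cite{EKM}: we process one circuit at a time, we swap in whichever of the two
realizations permits it, and we represent directed graphs by bipartite ones.

\medskip
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:undir} contains the
proof for undirected graphs, and Section~\ref{sec:bi} notes that it covers
bipartite graphs. Section~\ref{sec:dir} adds the one lemma needed for directed
graphs.

\section{Definitions, notations}\label{sec:def}

Graphs are finite and simple, they have a fixed labeled vertex set, and they
are identified with their edge sets. As in \cite{EKM}, a {\em chord} is a pair
of vertices which is allowed to be an edge. For an undirected degree sequence
this is any pair of distinct vertices. For a bipartite degree sequence it is
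any pair with one vertex in each of the two prescribed classes $U$ and $W$. A
{\em realization} is a set of chords with the prescribed degrees.

Let $a,b,c,d$ be distinct vertices, let $ab,cd$ be edges of a realization, and
let $bc,ad$ be chords which are not edges. The {\em swap}
$ab,cd\Rightarrow bc,ad$ deletes the first two and inserts the last two. The
result is a realization, and the inverse of a swap is a swap. We write
$\SD_u(G,H)$ for the least number of swaps leading from $G$ to $H$.

From now on $G$ and $H$ realize the same degree sequence, and
$$
\Delta=G\sd H,\qquad h=h(G,H)=|\Delta|/2 .
$$
The edges of $G\setminus H$ are {\em red} and those of $H\setminus G$ are {\em
blue}. A subset of $\Delta$ is {\em balanced} if it has equally many red and
blue edges at each vertex; $\Delta$ itself is balanced. An {\em alternating
circuit} is a non-empty closed trail in $\Delta$ whose colors alternate all
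the way round. If it repeats no vertex, it is an {\em alternating cycle}. We
let $\mc_u(G,H)$ be the largest number of circuits in a decomposition of
$\Delta$ into alternating circuits; it is $0$ if $G=H$. The following facts
are standard.

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item $\mc_u(G,H)$ is the largest number of classes in a partition of $\Delta$
into non-empty balanced sets.
\item If $C\subseteq\Delta$ is balanced, then $G\sd C$ is a realization.
\item If $\Delta$ is bipartite, then each non-empty balanced set contains an
alternating cycle.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Alternating circuits are balanced. Conversely, in a balanced set pair the
red edges with the blue ones at every vertex. Following the pairs splits the
set into alternating circuits.

(ii) No degree changes, and $G\sd C\subseteq G\cup H$ consists of chords.

(iii) Orient the red edges of the set from the first class to the second, and
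the blue edges backwards. Each in-degree equals the out-degree, so there is a
directed cycle, and its colors alternate.
\end{proof}

\section{Undirected degree sequences}\label{sec:undir}

We begin with the upper bound, which rests on one small configuration.

\begin{definition}
A path $abcd$ on four distinct vertices is {\em good} if $ab$ and $cd$ are
red, $bc$ is blue, and $ad$ is a chord which is not red.
\end{definition}

\begin{lemma}\label{lem:exists}
If $G\ne H$, then there is a good path.
\end{lemma}
\begin{proof}
Let $R(v)$ be the set of red neighbors of $v$. Choose $a$ so that $R(a)$ is
non-empty and as small as possible. Take a red edge $ab$ and, using balance, a
blue edge $bc$; then $c\ne a$. By balance $R(c)$ is non-empty, so
$|R(c)|\ge|R(a)|$. Since $a\in R(c)$ if and only if $c\in R(a)$, also
$$
|R(c)\setminus\{a\}|\ \ge\ |R(a)\setminus\{c\}| .
$$
The vertex $b$ lies in the right-hand set but not in the left-hand one. Hence
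some vertex $d$ lies in the left-hand set but not in the right-hand one. Then
$d\notin\{a,b,c\}$, the edge $cd$ is red, and $ad$ is not red.
\end{proof}

\begin{lemma}\label{lem:upper}
If $G\ne H$, then $\SD_u(G,H)\le h(G,H)-1$.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $abcd$ be a good path. As $ad$ is not red, we
have $ad\notin G$ or $ad\in H$. In the first case perform
$ab,cd\Rightarrow bc,ad$ in $G$; otherwise perform $bc,ad\Rightarrow ab,cd$ in
$H$. If the two realizations now coincide, then $h=2$ and we have used one
swap. If they do not, note that their symmetric difference has lost $ab,bc,cd$
and gained at most $ad$. Its size is therefore at most $2(h-1)$, and by
induction $h-2$ further swaps suffice.
\end{proof}

For the lower bound the shape of the moves plays no role. A {\em step} is the
passage from a graph $F$ to any different graph $F'$ with the same degrees,
and its {\em weight} is $h(F,F')-1\ge0$. A swap is a step of weight $1$.

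\begin{lemma}\label{lem:lower}
Every sequence of steps leading from $G$ to $H$ has total weight at least
$h(G,H)-\mc_u(G,H)$.
\end{lemma}
\begin{proof}
Let the steps be $1,\ldots,k$, with weights $\omega_1,\ldots,\omega_k$. Step
$i$ makes $2\omega_i+2$ {\em changes}, each being the deletion or the
insertion of an edge.

For each vertex pair $e$, list the changes of $e$ in order of time, and couple
the first with the second, the third with the fourth, and so on. Every couple
consists of a deletion and an insertion of the same edge. A change of $e$
remains single precisely when $e\in\Delta$. It is then the last change of $e$,
so it is a deletion if $e$ is red and an insertion if $e$ is blue.

Form a multigraph on $\{1,\ldots,k\}$ with one {\em link} for each couple,
joining the two steps involved. For a component $K$ of this multigraph, let
$\Delta_K$ consist of the edges of $\Delta$ whose single change is made by a
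step in $K$. Each edge of $\Delta$ lies in exactly one $\Delta_K$.

The set $\Delta_K$ is balanced. Indeed, at any vertex of $G$ the steps in $K$
make equally many deletions and insertions, and this remains true when the
couples are discarded. Furthermore $K$ is connected, so it has at least
$|K|-1$ links, each of which uses up two changes. Thus
$$
|\Delta_K|\ \le\ \sum_{i\in K}(2\omega_i+2)-2(|K|-1)
\ =\ 2\sum_{i\in K}\omega_i+2 .
$$
By Proposition~\ref{prop:basic}(i), at most $\mc_u(G,H)$ of the sets
$\Delta_K$ are non-empty. Summing over these and dividing by two, we get
$h\le\sum_{i=1}^k\omega_i+\mc_u(G,H)$.
\end{proof}

\begin{theorem}\label{th:undir}
Any two realizations $G,H$ of an undirected degree sequence satisfy
$$
\SD_u(G,H)=h(G,H)-\mc_u(G,H).
$$
\end{theorem}
\begin{proof}
Partition $\Delta$ into $p=\mc_u(G,H)$ non-empty balanced sets
$C_1,\ldots,C_p$. The graphs $G_j=G\sd(C_1\cup\dots\cup C_j)$ are
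realizations, with $G_0=G$, $G_p=H$ and $G_{j-1}\sd G_j=C_j$. By
Lemma~\ref{lem:upper},
\begin{equation}\label{eq:sum}
\SD_u(G,H)\le\sum_{j=1}^p\SD_u(G_{j-1},G_j)
\le\sum_{j=1}^p\Bigl(\frac{|C_j|}{2}-1\Bigr)=h-p .
\end{equation}
The opposite inequality is Lemma~\ref{lem:lower}.
\end{proof}

\section{Undirected bipartite degree sequences}\label{sec:bi}

The only point to check in the bipartite case is that the pair $ad$ found in
Lemma~\ref{lem:exists} is a chord. It is, because the ends of a path with
three edges lie in different classes. So Section~\ref{sec:undir} proves the
following as well.

\begin{theorem}\label{th:bip}
Any two realizations $G,H$ of a bipartite degree sequence satisfy
$\SD_u(G,H)=h(G,H)-\mc_u(G,H)$. \qed
\end{theorem}

By Proposition~\ref{prop:basic}(i) and (iii), the circuits of a maximum
decomposition are cycles in this case.

\section{Directed degree sequences}\label{sec:dir}

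Directed graphs have no loops and no parallel edges, but opposite edges are
allowed. Both the in-degrees and the out-degrees are prescribed. We use Gale's
representation \cite{G57}: each vertex $x$ has two copies, $u_x\in U$ and
$w_x\in W$, and the directed edge $xy$ becomes $u_xw_y$. We thereby get the
setting of Section~\ref{sec:bi}, except that the pairs $u_xw_x$ are no longer
chords. Proposition~\ref{prop:basic} is unaffected.

Two moves are allowed. A {\em $C_4$-swap} is a swap in the sense of
Section~\ref{sec:def}, and it has weight $1$. A {\em triangular $C_6$-swap}
replaces the directed edges $xy,yz,zx$ by $yx,zy,xz$, provided that none of
the latter is present, and it has weight $2$. These are the weights of
\cite{EKM}, and they agree with the weights of the two moves as steps. Let
$\SD_d(G,H)$ be the least total weight of a sequence of such moves from $G$ to
$H$.

In the directed symmetric difference, a circuit is called alternating if both
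its colors and its directions alternate. These are just the alternating
circuits of the representation. Hence $\mc_d(G,H)$, the largest number of such
circuits in a decomposition, is the value of $\mc_u$ for the representations.

\begin{lemma}\label{lem:dirupper}
If $G\ne H$, then $\SD_d(G,H)\le h(G,H)-1$.
\end{lemma}
\begin{proof}
We use induction on $h$. By Proposition~\ref{prop:basic}(iii), $\Delta$
contains an alternating cycle $C$. If $C\ne\Delta$, go from $G$ to $H$ through
the realization $G\sd C$. By induction this costs at most $h-2$. So let
$\Delta$ be a single cycle $v_0v_1\ldots v_{2h-1}$, where $h\ge2$ and indices
are taken modulo $2h$.

Suppose that some $v_iv_{i+3}$ is a chord. After exchanging $G$ and $H$ if
necessary, $v_iv_{i+1}$ is red. It is the only red edge at $v_i$, so
$v_iv_{i+1}v_{i+2}v_{i+3}$ is a good path, and the induction step of
Lemma~\ref{lem:upper} applies word for word.

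Otherwise $v_i$ and $v_{i+3}$, which lie in different classes, are the two
copies of one vertex for every $i$. Then $v_{i+6}=v_i$, so $h=3$ and the cycle
is $u_xw_yu_zw_xu_yw_z$ for some distinct $x,y,z$. One color class is the
oriented triangle $xy,yz,zx$ and the other is its reverse. A single triangular
$C_6$-swap, of weight $2=h-1$, takes $G$ to $H$.
\end{proof}

\begin{theorem}\label{th:dir}
Any two realizations $G,H$ of a directed degree sequence satisfy
$$
\SD_d(G,H)=h(G,H)-\mc_d(G,H).
$$
The distance stays the same if any further steps between realizations are
admitted as moves, a step that changes $2t$ edges having weight $t-1$.
\end{theorem}
\begin{proof}
The upper bound is the computation (\ref{eq:sum}), with
Lemma~\ref{lem:dirupper} in place of Lemma~\ref{lem:upper}. The lower bound,
with or without the further moves, is Lemma~\ref{lem:lower} applied to the
representations.
\end{proof}

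In particular, if every alternating circuit of length six may be swapped at
weight $2$, then some optimal sequence still uses only $C_4$-swaps and
triangular $C_6$-swaps. This is the strengthening of LaMar's theorem
\cite{lamar} obtained in \cite[Theorem 5.5]{EKM}.

\end{document}
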